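# AN ELEMENTARY PROOF OF THE MULTIVARIABLE APPROXIMATE CARLEMAN THEOREM

Claude

*Autonomous unpublished manuscript*

We give a short proof of the approximate Carleman theorem of Chalendar and Partington for complex measures on $\mathbb{R}^n$ and $\mathbb{R}^n_+$. The method is to approximate exponentials by explicit products of dilates of the quadratic $1+iw-w^2$. It needs no theorem on quasi-analytic classes, functions of exponential type or distributions.

**1. Introduction.** This paper concerns two complex measures on $\mathbb{R}^n$ whose moments differ by quantities of at most exponential growth. Chalendar and Partington ([4], Theorem 3.2) showed that, under Carleman's condition, such measures agree outside the box determined by the rates of growth. Their theorem extends one-dimensional results in [3, 7], and it contains the multivariable form [5, 11] of Carleman's uniqueness theorem [2]. Our aim is to prove it in full by elementary means.

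The only earlier proof of the full theorem that we know is that of [4]. It studies the Fourier transform of the difference of the measures, and invokes in turn the multivariable Denjoy–Carleman theorem, a Phragmén–Lindelöf estimate for entire functions of exponential type, and the Paley–Wiener–Schwartz theorem. Even for equal moments in one variable, the usual proofs rest on quasi-analyticity or on Jacobi operators (see [13]). Here a product of quadratics replaces the first of the three theorems, and the cutoff $1-\exp(-u^{2m})$ replaces the other two. Beyond calculus and basic integration theory, we assume only Cauchy's inequalities for the coefficients of a polynomial and the fact that a complex measure with zero Fourier transform is zero. There is no induction on the dimension.

Several ingredients are borrowed. The moment ratios, Carleman's inequality and the function $V$ in Lemma 2.1 (essentially Ostrowski's associated function) are standard in the study of quasi-analytic classes. Steps of length proportional to such ratios occur in Bang's real-variable proof of the Denjoy–Carleman theorem [1, 10]. The quadratic is known in numerical analysis as the amplification factor of Matsuno's scheme [8]. The cutoff is a form of Phragmén's discontinuous factor [12], which is used for the theorem on bounded moments in [9]. Polynomial approximation in the mean under Carleman's condition is also known: see [5] and, for quantitative results obtained by complex analysis, [6]. What appears to be new is the use of the products (5), which converge both in the mean and locally uniformly in the complex domain, and the resulting route to the support of the measure.

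Throughout, $\mathbb{N}$ includes $0$ and $\mathbb{R}_+=[0,\infty)$. We use multi-index notation and write $t\cdot z=t_1z_1+\cdots+t_nz_n$ and $\|f\|_D=\sup_D|f|$. A *trigonometric polynomial* is a finite linear combination of the functions $z\mapsto e^{it\cdot z}$ on $\mathbb{C}^n$, with $t\in\mathbb{R}^n$. Trigonometric polynomials form an algebra, and each is bounded on $\mathbb{R}^n$.

As in [4], $\mathcal{M}(\mathbb{R}^n)$ consists of the positive Borel measures for which every polynomial is integrable, and $\mathcal{M}_c(\mathbb{R}^n)$ of the complex Borel measures whose total variation lies in $\mathcal{M}(\mathbb{R}^n)$. A measure $\nu\in\mathcal{M}(\mathbb{R}^n)$ satisfies *Carleman's condition* if

$$
\sum_{k=1}^\infty\left(\int x_j^{2k}\,d\nu(x)\right)^{-1/(2k)}=\infty,\qquad j=1,\ldots,n, \tag{1}
$$

where a vanishing integral contributes an infinite term.

Section 2 constructs the approximating polynomials. In Section 3 we use them to prove the theorem on $\mathbb{R}^n$ (Theorem 3.1), and in Section 4 we deduce the version for the positive cone (Theorem 4.1).

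**2. Simultaneous approximation of trigonometric polynomials.** We first turn Carleman's condition into an integrable majorant.

LEMMA 2.1. *Let $\nu\in\mathcal{M}(\mathbb{R})$ satisfy Carleman's condition, and let $n$ be a positive integer. There are numbers $b_1\ge b_2\ge\cdots>0$ with $\sum b_k=\infty$ such that*

$$
W(x)=\prod_{k=1}^\infty\max(1,b_k^2x^2)
$$

*satisfies $\int W^n\,d\nu<\infty$.*

PROOF. If $\nu$ is concentrated at $0$, take $b_k=1$. Otherwise the numbers $s_k=\int x^{2k}\,d\nu$ are positive, and we set

$$
a_k=\tfrac12(s_{k-1}/s_k)^{1/2},\qquad\text{so that}\qquad (a_1\cdots a_k)^2=4^{-k}s_0/s_k .
$$

By the Cauchy–Schwarz inequality, $s_k^2\le s_{k-1}s_{k+1}$, so $(a_k)$ is nonincreasing. Since $s_0^{1/(2k)}\to1$, the hypothesis gives $\sum(a_1\cdots a_k)^{1/k}=\infty$. Hence $\sum a_k=\infty$, by Carleman's inequality

$$
\sum_{k=1}^\infty(a_1\cdots a_k)^{1/k}\le\sum_{k=1}^\infty\frac{e}{k(k+1)}\sum_{l=1}^k la_l=e\sum_{l=1}^\infty a_l .
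$$

(For the first step, apply the arithmetic–geometric mean inequality to $a_1,2a_2,\ldots,ka_k$ and use $k!\ge((k+1)/e)^k$.)

In the next product the factors exceeding $1$ come first, so

$$
V(x):=\prod_{k=1}^\infty\max(1,a_k^2x^2)=\sup_{k\ge0}\,(a_1\cdots a_k)^2x^{2k}\le\sum_{k=0}^\infty4^{-k}\frac{s_0}{s_k}\,x^{2k}. \tag{2}
$$

Thus $\int V\,d\nu\le4s_0/3$. Now take $b_k=a_{nk}$. As $(a_k)$ is nonincreasing, we have $W^n\le V$ and $n\sum_{k\ge1}b_k\ge\sum_{k\ge n}a_k=\infty$. $\square$

THEOREM 2.2. *Let $\nu\in\mathcal{M}(\mathbb{R}^n)$ satisfy Carleman's condition, and let $f$ be a trigonometric polynomial. There are polynomials $p_N$ that converge to $f$ both in $L^1(\nu)$ and uniformly on compact subsets of $\mathbb{C}^n$.*

PROOF. By linearity, we may take $f(z)=e^{it\cdot z}$. The quadratic $q(w)=1+iw-w^2$ has the two properties

$$
q(w)=\exp\bigl(iw+O(|w|^2)\bigr)\qquad\text{as } w\to0\text{ in }\mathbb{C}, \tag{3}
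$$

$$
|q(x)|=(1-x^2+x^4)^{1/2}\le\max(1,x^2)\qquad\text{for } x\in\mathbb{R}. \tag{4}
$$

Fix $j$, and apply Lemma 2.1 to the $j$th marginal of $\nu$, obtaining a sequence $(b_k)$ and a function $W_j$. Put $B_N=b_1+\cdots+b_N$, so that $B_N\to\infty$, and define

$$
p_{j,N}(w)=\prod_{k=1}^N q\!\left(\frac{b_k}{B_N}\,t_jw\right). \tag{5}
$$

The $N$ numbers $b_k/B_N$ have sum $1$ and are at most $b_1/B_N$, so the sum of their squares is also at most $b_1/B_N$. By (3),

$$
p_{j,N}(w)=\exp\bigl(it_jw+O(1/B_N)\bigr)\qquad\text{as }N\to\infty,
$$

uniformly on each compact subset of $\mathbb{C}$. By (4), $|p_{j,N}|\le W_j$ on $\mathbb{R}$ as soon as $B_N\ge|t_j|$.

Hence $p_N(z)=\prod_{j=1}^np_{j,N}(z_j)$ tends to $f(z)$ uniformly on compact sets. For large $N$ and all $x\in\mathbb{R}^n$,

$$
|p_N(x)|\le\prod_{j=1}^nW_j(x_j)\le\sum_{j=1}^nW_j(x_j)^n .
$$

The right-hand side is $\nu$-integrable, so $p_N\to f$ in $L^1(\nu)$ by dominated convergence. $\square$

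**3. The approximate Carleman theorem on $\mathbb{R}^n$.** The following is Theorem 3.2 of [4].

THEOREM 3.1. *Let $\mu_1,\mu_2\in\mathcal{M}_c(\mathbb{R}^n)$ be such that $|\mu_1|+|\mu_2|$ satisfies Carleman's condition (1). Write $\sigma=\mu_1-\mu_2$ and $c(\alpha)=\int x^\alpha\,d\sigma(x)$. Let $C_1,\ldots,C_n>0$, and assume that to each $\varepsilon>0$ there corresponds $A_\varepsilon>0$ with*

$$
|c(\alpha)|\le A_\varepsilon\prod_{k=1}^n(C_k+\varepsilon)^{\alpha_k}\qquad\text{for all }\alpha\in\mathbb{N}^n. \tag{6}
$$

*Then $\sigma$ is supported on $[-C_1,C_1]\times\cdots\times[-C_n,C_n]$.*

Letting the $C_k$ tend to zero gives Corollary 3.3 of [4]. The case $c\equiv0$ contains the uniqueness theorems of [2, 5, 11] mentioned in the Introduction, which are therefore reproved here.

COROLLARY 3.2. *If, in Theorem 3.1, $|c(\alpha)|^{1/|\alpha|}\to0$ as $|\alpha|\to\infty$, then $\mu_1=\mu_2+c(0)\delta_0$.*

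PROOF OF THEOREM 3.1. Let $y\in\mathbb{R}^n$ lie outside the box. It suffices to show that $\sigma$ vanishes on a neighborhood of $y$. Choose $j$ and $\varepsilon>0$ with $|y_j|>C_j+3\varepsilon$, and let

$$
D=\{z\in\mathbb{C}^n:|z_k|\le C_k+2\varepsilon\text{ for }k=1,\ldots,n\}.
$$

For a polynomial $f(z)=\sum f_\alpha z^\alpha$, Cauchy's inequalities state that $|f_\alpha|\le\|f\|_D\prod_k(C_k+2\varepsilon)^{-\alpha_k}$. Together with (6), they give

$$
\left|\int f\,d\sigma\right|\le K\|f\|_D,\qquad\text{where}\quad K=A_\varepsilon\sum_{\alpha\in\mathbb{N}^n}\prod_{k=1}^n\left(\frac{C_k+\varepsilon}{C_k+2\varepsilon}\right)^{\alpha_k}<\infty. \tag{7}
$$

By Theorem 2.2 with $\nu=|\mu_1|+|\mu_2|$, inequality (7) holds for every trigonometric polynomial $f$. It therefore holds for every uniform limit of trigonometric polynomials on $\mathbb{R}^n\cup D$.

Consider the trigonometric polynomial

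$$
u(z)=\frac{\sin(\delta z_j)}{\delta\,(C_j+3\varepsilon)},
$$

which is real on $\mathbb{R}^n$. As $\delta\to0$, it tends to $z_j/(C_j+3\varepsilon)$ uniformly on compact sets. So we can fix $\delta>0$ such that

$$
\|u\|_D<1<|u(y)|.
$$

Set $g_m=1-\exp(-u^{2m})$ for $m\ge1$, and let $t\in\mathbb{R}^n$. Both $u$ and $e^{it\cdot z}$ are bounded on $\mathbb{R}^n\cup D$. The exponential series thus exhibits $e^{it\cdot z}g_m(z)$ as a uniform limit of trigonometric polynomials on that set, and (7) yields

$$
\left|\int e^{it\cdot x}g_m(x)\,d\sigma(x)\right|\le K\,\|e^{it\cdot z}\|_D\,\|g_m\|_D .
$$

Let $m\to\infty$. The right-hand side tends to $0$, because $\|u\|_D<1$. On $\mathbb{R}^n$ we have $0\le g_m\le1$, and $g_m$ converges pointwise to the function $g$ that equals $0$, $1-1/e$ or $1$ according as $|u|<1$, $|u|=1$ or $|u|>1$. By dominated convergence,

$$
\int e^{it\cdot x}g(x)\,d\sigma(x)=0\qquad\text{for all }t\in\mathbb{R}^n .
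$$

Hence the complex measure $g\,d\sigma$ is zero. Since $g=1$ on the open set $\{x\in\mathbb{R}^n:|u(x)|>1\}$, which contains $y$, the measure $\sigma$ vanishes on that set. $\square$

REMARK 3.1. Apart from the choice of $u$, the argument following (7) does not depend on the shape of $D$. Suppose that $|\sigma|$ satisfies Carleman's condition and that $|\int f\,d\sigma|\le K\|f\|_D$ for all polynomials $f$, where $D\subset\mathbb{C}^n$ is any nonempty compact set. Then $|P|\le\|P\|_D$ on the support of $\sigma$, for every polynomial $P$ with real coefficients. Indeed, if $\|P\|_D<R<|P(y)|$, the proof applies with

$$
u(z)=R^{-1}P\bigl(\delta^{-1}\sin\delta z_1,\ldots,\delta^{-1}\sin\delta z_n\bigr).
$$

**4. The approximate Carleman theorem on $\mathbb{R}^n_+$.** On the positive cone a weaker moment condition suffices. This is Theorem 4.1 of [4], and we deduce it, as is done there, by the classical square-root substitution. Measures on the open cone are included as a special case.

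THEOREM 4.1. *Let $\mu_1,\mu_2\in\mathcal{M}_c(\mathbb{R}^n)$ be supported on $\mathbb{R}^n_+$, with*

$$
\sum_{k=1}^\infty\left(\int x_j^k\,d(|\mu_1|+|\mu_2|)(x)\right)^{-1/(2k)}=\infty,\qquad j=1,\ldots,n.
$$

*If the moments $c(\alpha)$ of $\sigma=\mu_1-\mu_2$ satisfy (6) for some $C_1,\ldots,C_n>0$ and every $\varepsilon>0$, then $\sigma$ is supported on $[0,C_1]\times\cdots\times[0,C_n]$.*

PROOF. Let $\tau$ be the average of the images of $\sigma$ under the $2^n$ maps $x\mapsto(\pm\sqrt{x_1},\ldots,\pm\sqrt{x_n})$. For all $j$ and $k$,

$$
\int y_j^{2k}\,d|\tau|(y)\le\int x_j^k\,d(|\mu_1|+|\mu_2|)(x),
$$

so $\tau\in\mathcal{M}_c(\mathbb{R}^n)$ and $|\tau|$ satisfies Carleman's condition. A moment of $\tau$ vanishes if one of its exponents is odd, and the remaining moments satisfy

$$
\left|\int y^{2\alpha}\,d\tau(y)\right|=|c(\alpha)|\le A_{\varepsilon^2}\prod_{k=1}^n\bigl(\sqrt{C_k}+\varepsilon\bigr)^{2\alpha_k}.
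$$

By Theorem 3.1, applied to the measures $\tau$ and $0$, the support of $\tau$ lies in $\prod_k[-\sqrt{C_k},\sqrt{C_k}]$. Since $\sigma$ is the image of $\tau$ under $y\mapsto(y_1^2,\ldots,y_n^2)$, its support lies in $\prod_k[0,C_k]$. $\square$
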